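\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\csch}{csch}
\newcommand{\step}[1]{\par\smallskip\noindent\textit{#1}\enspace}

\title{Extreme Periodic Gravity Waves with a Density Jump}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider periodic gravity waves with a free surface on two stably stratified layers of constant vorticity, with fixed relative fluxes and a common Bernoulli offset. Fan, Mao and Wang showed that the crest-to-trough component through a transverse positive fundamental root returns to a laminar flow or approaches horizontal stagnation. For nonpositive vorticities we identify the limit. The horizontal relative speed is uniformly comparable to the square root of the depth below the stagnation level. Hence every sequence approaching horizontal stagnation has a subsequence converging to an extreme wave, which stagnates only at its crest, has a \(120^\circ\) corner there, and has a smooth interface. For every density ratio and all fluxes, some component issuing from a laminar flow reaches such a wave; no transversality or uniqueness of the root is assumed. Finally, we show that laminar returns do occur, and that horizontal stagnation need not force crest stagnation as soon as one vorticity is positive.
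\end{abstract}

\noindent\textbf{Key words.} periodic water waves, density jump, extreme waves, Stokes conjecture, global bifurcation

\noindent\textbf{MSC codes.} 35Q31, 35R35, 76B15, 76B70

\section{Problem and principal conclusions}

A family of steady waves of growing amplitude usually ends when the fluid somewhere catches up with the wave. In a two-layer fluid this could happen in several ways. The surface could form a sharp crest, the interface could overturn, the lighter fluid could come to rest on the interface, or the depth could become infinite. The family could also close up at a second laminar flow. We decide which of these possibilities occur when the two vorticities are nonpositive.

For a homogeneous irrotational fluid, Toland \cite{Tol} constructed the wave of greatest height. Amick, Fraenkel and Toland \cite{AFT} and Plotnikov \cite{Plo} proved that its crest is a \(120^\circ\) corner. With vorticity, V\u{a}rv\u{a}ruc\u{a} \cite{V09} took limits along the continuum of Constantin and Strauss \cite{CS}, and Kozlov and Lokharu \cite{KL} obtained highest waves by varying the period. The local analysis in \cite{V09,VW,DY} leaves the possibility of a flat crest when the vorticity is negative at the surface. Chu, Ding, Wang and Zhang \cite{CDWZ} have recently excluded it for homogeneous solitary waves.

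For stratified fluids, global families were obtained by Walsh \cite{Wal} in the periodic case and by Sinambela \cite{Sin} for two-layer solitary waves. Density interfaces can overturn, as shown numerically in \cite{MS} and rigorously for bores in \cite{CWW}; see \cite{DJ} for a local study of two-phase stagnation points. Our starting point is the theorem of Fan, Mao and Wang \cite[Theorem 1.9]{FMW}. It states that the crest-to-trough component through a transverse positive fundamental root contains another laminar flow or a sequence approaching horizontal stagnation. For nonpositive vorticities they exclude the first alternative when the density ratio is at least \(3.05\times10^{-6}\). They leave open whether a limiting wave exists, whether its full relative velocity vanishes, and where the degeneration takes place.

We answer these three questions for all nonpositive vorticities, fluxes and stable density ratios. To our knowledge this is the first construction of an extreme periodic surface wave over a density jump. We also show that the laminar return cannot be removed from the theorem of \cite{FMW}, and that our sign condition cannot be removed either.

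There are four main difficulties. First, the bounds of \cite{FMW} degenerate at stagnation. We use the positivity of the streamline inclination to confine the fluid to a cone below the crest, and then bound the Bernoulli constant and the surface slope. Second, the pressure is not constant on the interface, so the usual arguments against overturning \cite{V08,SW} do not apply there. We introduce a function of the velocity, the depth and the streamfunction which obeys a minimum principle in the lower layer. Third, the transmission problem loses ellipticity if the upper fluid slows down on the interface. We bound the curvature of the interface independently of that speed. Finally, there may be several roots, possibly degenerate. A count modulo two selects a noncompact component.

\subsection{The physical and height formulations}

The data are \(g>0\), fluxes \(\ell_\pm>0\), vorticities \(\gamma_\pm\in\mathbb R\), and densities \(\rho_-=1\), \(\rho_+=r\in(0,1)\). The plus sign refers to the upper layer. Put \(\delta=1-r\) and \(\omega_\pm=-\gamma_\pm\). Let \(x\in\mathbb T=\mathbb R/2\pi\mathbb Z\), let \(z\) be the height above the bed, and let \(Q\) be the unknown Bernoulli constant. We work with the depth below the stagnation level,
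\[
Y=\frac{Q}{2g}-z .
\]
The surface \(S=\{Y=\eta(x)\}\), the interface \(I=\{Y=\zeta(x)\}\) and the bed \(B=\{Y=Q/(2g)\}\) bound the layers \(D_\pm\) of the fluid domain \(D\). We seek a streamfunction \(\psi\), even in \(x\), which satisfies, with \(s=|\nabla\psi|\),
\begin{equation}\label{eq:problem}
\begin{aligned}
\Delta\psi&=\omega_\pm&&\text{in }D_\pm,\\
\psi&=0,\ \ell_+,\ \ell_++\ell_-&&\text{on }S,\ I,\ B\text{ respectively},\\
s^2&=2gY&&\text{on }S,\\
s_-^2-rs_+^2&=2\delta(gY+\omega_+\ell_+)&&\text{on }I .
\end{aligned}
\end{equation}
A solution is \emph{admissible} if the horizontal relative speed \(w=\psi_Y\) is positive on both closed layers. The pressure is
\begin{equation}\label{eq:pressure}
P=\rho\bigl(gY+\Gamma-\tfrac12s^2\bigr),\qquad \Gamma=\int_0^\psi\omega\,d\psi ,
\end{equation}
where \(\rho\) and \(\omega\) take their layer values. The last line of \eqref{eq:problem} says that \(P\) is continuous.

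An admissible solution is described by its height function \(z=h(q,p)\), where \(q=x\) and \(p=-\psi\in[p_0,0]\), \(p_0=-\ell_+-\ell_-\). Fix \(\alpha\in(0,1)\). Let \(\mathcal X\) be the space of continuous even functions which vanish at \(p=p_0\) and are \(C^{2,\alpha}\) on the two closed strips separated by \(p=-\ell_+\). Let \(\mathcal U=\{h\in\mathcal X:\min h_p>0\}\). With \(\mathcal K=(1+h_q^2)/(2h_p^2)=s^2/2\), problem \eqref{eq:problem} becomes the equation \(\mathcal F(Q,h)=0\) of \cite{FMW}, whose components are
\begin{equation}\label{eq:height}
\Bigl(\frac{h_q}{h_p}\Bigr)_q+(\Gamma-\mathcal K)_p,\qquad
\Bigl(\frac Q2-gh-\mathcal K\Bigr)\Big|_{p=0},\qquad
\Bigl[\rho\Bigl(\frac Q2+\Gamma-gh-\mathcal K\Bigr)\Bigr]_I .
\end{equation}
The jump is the upper trace minus the lower trace. The target space \(\mathcal Y\) consists of even functions, of class \(C^{\alpha}\) on each strip and \(C^{1,\alpha}\) on the two lines.

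\begin{definition}
An \emph{oriented wave} is an admissible solution with \(h_q\le0\) for \(0\le q\le\pi\) and \(h_q\not\equiv0\). We write \(\mathscr P\) for the set of oriented waves, \(\mathscr S^+\) for its closure in \(\mathbb R\times\mathcal U\), and \(M=\max h_p=1/\min w\).
\end{definition}

\subsection{Laminar flows and fundamental roots}

For flat layers of thicknesses \(d\) above and \(b\) below, the values of \(w\) at the surface, the two sides of the interface and the bed are
\begin{equation}\label{eq:speeds}
U_S=\frac{\ell_+}d+\frac{\gamma_+d}2,\quad
U_I=\frac{\ell_+}d-\frac{\gamma_+d}2,\quad
V=\frac{\ell_-}b+\frac{\gamma_-b}2,\quad
V_B=\frac{\ell_-}b-\frac{\gamma_-b}2 .
\end{equation}
They give a solution exactly when \(E(d,b):=V^2-U_I^2-2\delta gd=0\). The admissible laminar flows are parametrized analytically by \(\lambda=U_S^2\), and we denote their heights by \(H(\lambda)\). If \(\gamma_\pm\le0\), every \(\lambda>0\) occurs. Put
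\begin{equation}\label{eq:modal}
\begin{gathered}
\mathsf A_k=kU_S^2\coth kd-\gamma_+U_S-g,\qquad \mathsf K_k=kU_SU_I\csch kd,\\
\mathsf N_k=kV^2\coth kb-\gamma_-V-\delta g+r(kU_I^2\coth kd+\gamma_+U_I),\qquad
\mathscr D=\mathsf A_1\mathsf N_1-r\mathsf K_1^2 .
\end{gathered}
\end{equation}
Thus \(\mathscr D\) is \(r\) times the determinant \(\mathscr D_1\) of \cite{FMW}. A \emph{positive fundamental root}, or simply a \emph{root}, is an admissible laminar flow with \(\mathscr D=0\) and \(\mathsf A_1>0\). It is \emph{transverse} if \(\mathscr D'(\lambda)\ne0\), and \emph{odd} if \(\mathscr D\) changes sign there.

Bars denote horizontal means. For a solution, \(\kappa=Q-2g\overline{h(\cdot,0)}\) is the mean of \(s^2\) on \(S\), so \(\kappa>0\), and \(\kappa=\lambda\) for a laminar flow. Write \(\widehat{\mathcal F}(\kappa,h)=\mathcal F(\kappa+2g\overline{h(\cdot,0)},h)\) and \(\widehat L_\lambda=D_h\widehat{\mathcal F}(\lambda,H(\lambda))\). We use the following facts from \cite{FMW}.
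\begin{enumerate}
\item[(F1)] The map \(\mathcal F\) is analytic and \(L_h=D_h\mathcal F\) is Fredholm of index zero. Admissible solutions are piecewise \(C^{3,\alpha}\) and satisfy \(L_hh_q=0\). The piecewise \(C^{2,\alpha}\) norm of \(h_q\) is at most \(C\|h_q\|_{L^2}\), with \(C\) locally bounded on \(\mathcal U\) (Lemma 3.3 and Propositions 3.6, 3.7).
\item[(F2)] Oriented waves have \(h_q<0\) for \(0<q<\pi\), \(p>p_0\). The set \(\mathscr P\) is open and closed among nonlaminar admissible solutions. Every laminar point of \(\mathscr S^+\) is a root (Theorem 5.1 and Proposition 5.3).
\item[(F3)] The operator \(\widehat L_\lambda\) preserves Fourier modes. The multiple of \(\cos q\) which solves its interior equations with traces \(\xi_S\cos q\) and \(\xi_I\cos q\) has surface and interface residuals \((\mathsf A_1\xi_S-\mathsf K_1\xi_I)\cos q\) and \((r\mathsf K_1\xi_S-\mathsf N_1\xi_I)\cos q\). At any root, \(\ker\widehat L_\lambda\) is spanned by \(\varphi(p)\cos q\), where \(\varphi(0)=1\) and \(\inf\varphi/(p-p_0)>0\) (Proposition 2.3 and the kernel computation in the proof of Theorem 1.7).
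\item[(F4)] If \(\gamma_\pm\le0\), every admissible solution has \(P\ge0\) (Proposition 6.12).
\end{enumerate}
In \cite{FMW} the vorticities are assumed distinct. This serves only to ensure \(\max|\gamma_\pm|>0\) in its Propositions 6.6 and 6.7, on which (F1)--(F4) do not depend. We therefore allow \(\gamma_+=\gamma_-\).

\subsection{Principal results}

\begin{theorem}\label{thm:bounds}
Let \(\gamma_\pm\le0\). There are constants \(C,C_k\), depending only on the data and on \(k\ge1\), such that every oriented wave satisfies \(Q\le C\) and
\begin{equation}\label{eq:twosided}
C^{-1}\sqrt Y\le w\le|\nabla\psi|\le C\sqrt Y,\qquad |\nabla^k\psi|\le C_kY^{3/2-k}
\end{equation}
on both closed layers. Moreover, for \(|x|\le\pi\),
\begin{equation}\label{eq:graphs}
\eta\ge C^{-1}|x|,\qquad \zeta\ge C^{-1},\qquad |\eta^{(k)}|\le C_k\eta^{1-k},\qquad|\zeta^{(k)}|\le C_k .
\end{equation}
\end{theorem}

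In particular \(1/M\) is comparable to the crest speed \(\sqrt{2g\eta(0)}\).

\begin{definition}
An \emph{extreme wave} is an even periodic solution of \eqref{eq:problem} with \(\eta<\zeta<Q/(2g)\) and \(\eta(0)=0\) which has the following properties.
\begin{enumerate}
\item[(i)] The function \(\zeta\) is smooth, and \(\eta\) is Lipschitz and smooth on \(\mathbb T\setminus\{0\}\). On each closed layer \(\psi\) is \(C^1\), and it is smooth except at the crest \((x,Y)=(0,0)\).
\item[(ii)] \(\nabla\psi=0\) at the crest, and \(w>0\) at all other points of the closed layers.
\item[(iii)] Every streamline above the bed descends strictly for \(0<x<\pi\).
\item[(iv)] \(\eta'(x)\to\pm1/\sqrt3\) as \(x\to0^\pm\), so the crest is a corner of \(120^\circ\).
\end{enumerate}
Oriented waves \((Q_n,h_n)\) \emph{converge} to it if \(Q_n\to Q\) and \(h_n\to h\) uniformly, with all derivatives converging locally uniformly on each closed strip away from \((q,p)=(0,0)\).
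\end{definition}

\begin{theorem}\label{thm:extreme}
Let \(\gamma_\pm\le0\), and let \(g,\ell_\pm>0\) and \(r\in(0,1)\) be arbitrary.
\begin{enumerate}
\item[(a)] Every sequence of oriented waves with \(M\to\infty\) has a subsequence converging to an extreme wave.
\item[(b)] A component of \(\mathscr S^+\) either contains a sequence converging to an extreme wave, or is compact and contains an even number of odd roots.
\item[(c)] There is an odd root \(\lambda_*\) whose component in \(\mathscr S^+\) contains a sequence converging to an extreme wave. On this component the crest speed takes every value in \((0,\sqrt{\lambda_*}\,]\).
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:sharp}
\leavevmode
\begin{enumerate}
\item[(a)] Fix \(g,\ell_->0\) and \(\gamma_-\le0\). For a nonempty open set of \((r,\ell_+,\gamma_+)\) with \(\gamma_+<0\), a compact component of \(\mathscr S^+\) joins two distinct transverse roots.
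\item[(b)] Fix \(g>0\), \(r\in(0,1)\), and vorticities with \(\max\gamma_\pm>0\). There are fluxes \(\ell_\pm\) and a transverse root on whose component \(M\) is unbounded, while the speed on the free surface is bounded away from zero.
\end{enumerate}
\end{theorem}

By (a), the root in Theorem \ref{thm:extreme}(c) cannot be prescribed. By (b), horizontal stagnation forces crest stagnation for all fluxes if and only if both vorticities are nonpositive. We do not classify the limits for positive vorticity, and we do not prove that the extreme wave is unique.

\section{The inclination and the free surface}\label{sec:surface}

In Sections \ref{sec:surface}--\ref{sec:global} we assume \(\omega_\pm\ge0\). In this section and the next we consider an arbitrary oriented wave, and \(c,C\) denote positive constants depending only on the data.

\subsection{Basic identities}

Put \(v=-\psi_x\), \(T=v/w=-h_q\) and \(\Theta=\arctan T\). In each layer \(v\) and \(w\) are harmonic, and
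\begin{equation}\label{eq:CR}
w_x=-v_Y,\qquad w_Y=v_x+\omega .
\end{equation}
In the coordinates \((x,Y)\), the streamlines have unit tangent \(\mathbf t=(w,v)/s\) and upward unit normal \(\mathbf n=(v,-w)/s\). We have \(s^2\nabla\Theta=w\nabla v-v\nabla w\). This field is divergence free, and by \eqref{eq:CR} its normal component is \(\partial_{\mathbf t}(s^2/2)\). Differentiating the boundary conditions along \(\mathbf t\) therefore gives
\begin{equation}\label{eq:theta}
\begin{aligned}
\dv(s^2\nabla\Theta)&=0&&\text{in }D_\pm,\\
s^2\partial_{\mathbf n}\Theta&=g\sin\Theta&&\text{on }S,\\
s_-^2\partial_{\mathbf n}\Theta_--rs_+^2\partial_{\mathbf n}\Theta_+&=\delta g\sin\Theta&&\text{on }I .
\end{aligned}
\end{equation}
The function \(\Theta\) is continuous across \(I\) and vanishes on \(B\). For Lipschitz \(\phi\) vanishing on \(B\),
\begin{equation}\label{eq:weak}
\int_D\rho s^2\nabla\Theta\cdot\nabla\phi=rg\int_S\phi\sin\Theta+\delta g\int_I\phi\sin\Theta .
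\end{equation}
Integrals over curves are taken with respect to arclength. The second assertion of the next lemma follows the argument used for homogeneous waves in \cite{V08}.

\begin{lemma}\label{lem:basic}
\leavevmode
\begin{enumerate}
\item[(a)] With \(\bar\omega=\max\omega_\pm\), we have \(s\le\sqrt{2gY}+2\bar\omega Y\). Also \(\zeta\ge Y_0\) for some \(Y_0\in(0,1]\) depending only on the data.
\item[(b)] The function \(w(x,\eta(x))\) is nondecreasing on \([0,\pi]\).
\item[(c)] For \(\eta(0)<L\le\zeta(0)\),
\begin{equation}\label{eq:green}
\int_{S\cap\{Y<L\}}(L-Y)\sqrt{2gY}\le\int_{D\cap\{Y=L\}}\psi\,dx .
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
By (F4), \(s\le\sigma:=(2gY+2\bar\omega\psi)^{1/2}\). Since \(\sigma\) increases with \(Y\), vertical integration gives \(\psi\le Y\sigma\). Hence \(\sigma^2\le2gY+2\bar\omega Y\sigma\), which bounds \(\sigma\) as stated. On \(I\) the inequality \(\ell_+\le Y\sigma\) bounds \(Y\) from below.

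On \(S\) we have \(P=0\) and \(P_Y\ge0\), so \(P_x=-TP_Y\le0\) for \(0\le x\le\pi\). By \eqref{eq:pressure} and \eqref{eq:CR}, \(P_x=-rw(w_x+Tw_Y)\). This proves (b).

For (c), apply Green's identity to \(\psi\) and \(L-Y\) on \(D\cap\{Y<L\}\subset D_+\), and use \(\Delta\psi\ge0\).
\end{proof}

\subsection{A cone containing the fluid}

Since \(\Theta\) is positive on the half period, the quadratic form of \eqref{eq:weak} is nonnegative there. Its weight is \(O(Y)\), and for such a weight the line \(Y=0\) has zero capacity. The surface therefore cannot run close to this line.

\begin{lemma}\label{lem:cone}
We have \(\eta(x)\ge c|x|\) for \(|x|\le\pi\).
\end{lemma}
\begin{proof}
Let \(\phi\) be Lipschitz, with support in \(\{0<x<\pi,\ Y<Y_0\}\). By (F2) we may test \eqref{eq:weak} with \(\phi^2/\Theta\). We have \(\nabla\Theta\cdot\nabla(\phi^2/\Theta)\le|\nabla\phi|^2\) and \(\sin\Theta\ge2\Theta/\pi\). With Lemma \ref{lem:basic}(a) this gives
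\begin{equation}\label{eq:stable}
\int_S\phi^2\le C\int_DY|\nabla\phi|^2 .
\end{equation}
Let \(0<a\le Y_0\), and suppose that \(\eta(a)=\varepsilon^2a\) with \(\varepsilon<1\). Fix a nonzero \(f\in C_c^\infty(0,1)\) and take \(\phi=f(x/a)\chi(Y)\). Here \(\chi=1\) for \(Y\le\varepsilon^2a\), \(\chi=0\) for \(Y\ge\varepsilon a\), and \(\chi\) is affine in \(\log Y\) in between. Since \(\eta\le\varepsilon^2a\) on \((0,a)\), inequality \eqref{eq:stable} yields
\[
ca\le C\Bigl(\varepsilon^2a+\frac a{\log(1/\varepsilon)}\Bigr).
\]
Thus \(\varepsilon\ge c\). Monotonicity of \(\eta\) extends the bound to \(Y_0\le x\le\pi\).
\end{proof}

\subsection{The Bernoulli constant and the surface slope}

The next proof compares the wave with laminar profiles at its crest and trough. This device goes back at least to Keady and Norbury \cite{KN} and is also used in \cite[Section 6]{FMW}.

\begin{proposition}\label{prop:Q}
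We have \(Q\le C\). Consequently \(s\le C\sqrt Y\le C\), and the distances between \(S\), \(I\) and \(B\) are at least \(c\).
\end{proposition}
\begin{proof}
Let \(d_0,b_0\) be the upper and lower thicknesses at \(x=0\), and \(d_\pi,b_\pi\) those at \(x=\pi\). Then \(Q/(2g)=\eta(0)+d_0+b_0\).

\step{Step 1. The depth.}
Since \(\psi\) is subharmonic in each layer, \(\psi-\ell_+\le\ell_-(1-z/b_0)\) in \(D_-\), and \(\psi\le\ell_+(Y-\eta(0))/d_0\) in \(D\cap\{Y<\zeta(0)\}\). Equality holds at the crests of \(I\) and \(S\), respectively. We compare vertical derivatives there and use \(s_-^2\ge2\delta gY\) on \(I\). This gives
\begin{equation}\label{eq:thin}
b_0\le\frac{\ell_-}{\sqrt{2\delta g\zeta(0)}}\le C,\qquad d_0\le\frac{\ell_+}{\sqrt{2g\eta(0)}} .
\end{equation}
At the point of \(S\) at arclength \(t\le1\) from the crest, \(Y\le\eta(0)+1\), and \(t\le|x|+Y\le CY\) by Lemma \ref{lem:cone}. If \(d_0>1\), then \eqref{eq:green} with \(L=\zeta(0)\) gives \(c(d_0-1)\le2\pi\ell_+\). Hence \(d_0\le C\).

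\step{Step 2. Exclusion of fast flows.}
It remains to bound \(\eta(0)\). If \(\eta(0)\) is large, then \(d_0+b_0\) is small by \eqref{eq:thin}. All four thicknesses lie in \((0,d_0+b_0]\). We may therefore assume that on this interval the functions in \eqref{eq:speeds} are positive and the derivatives of \(U_S^2\) and \(V^2\) are at most \(-8g\).

Consider the flat solutions of the two Dirichlet problems in \eqref{eq:problem} whose boundaries pass through the crests of \(S\) and \(I\). They are monotone, so by the maximum principle each lies above \(\psi\) where its layer overlaps the corresponding layer of the wave. Likewise, the flat solutions through the troughs lie below \(\psi\). Comparing derivatives at the contact points gives
\[
\begin{array}{llll}
s|_S\le U_S(d_0),&s_+|_I\ge U_I(d_0),&s_-|_I\le V(b_0)&\text{at }x=0,\\[2pt]
s|_S\ge U_S(d_\pi),&s_+|_I\le U_I(d_\pi),&s_-|_I\ge V(b_\pi)&\text{at }x=\pi .
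\end{array}
\]
Let \(A=\eta(\pi)-\eta(0)=(d_0-d_\pi)+(b_0-b_\pi)>0\). Since \(U_I^2-U_S^2\) is constant, the boundary conditions imply
\begin{gather*}
U_I(d_\pi)^2-U_I(d_0)^2=U_S(d_\pi)^2-U_S(d_0)^2\le2gA,\\
V(b_\pi)^2-V(b_0)^2\le2rgA+2\delta g(b_0-b_\pi).
\end{gather*}
Thus \(d_0-d_\pi\le A/4\) and \(b_0-b_\pi\le A/3\), a contradiction.

The last assertions follow from Lemma \ref{lem:basic}(a) and the boundary values of \(\psi\).
\end{proof}

\begin{proposition}\label{prop:surface}
On \(S\) we have \(w\ge c\sqrt Y\) and \(|\eta'|\le C\).
\end{proposition}
\begin{proof}
Write \(w(x)\) for \(w(x,\eta(x))\). Let \(0\le x_1\le\pi\) and \(L=\eta(x_1)\), and assume first that \(L\le Y_0\). If \(L\le2\eta(0)\), then \(w(x_1)\ge w(0)\ge\sqrt{gL}\) by Lemma \ref{lem:basic}(b).

Otherwise the surface crosses all depths between \(L/2\) and \(L\), so the left side of \eqref{eq:green} is at least \(cL^{5/2}\). The right side is at most \(C\sqrt L\,x_1^2\), because \(|\psi_x|\le C\sqrt L\) on the segment. Hence \(x_1\ge cL\). By the mean value theorem there is \(x_2\in(x_1/2,x_1)\) with \(\eta'(x_2)\le2L/x_1\le C\). Lemma \ref{lem:cone} gives \(\eta(x_2)\ge cL\). Therefore
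\[
w(x_1)^2\ge w(x_2)^2=\frac{2g\eta(x_2)}{1+\eta'(x_2)^2}\ge cL .
\]
If \(L>Y_0\), then Lemma \ref{lem:basic}(b) gives \(w(x_1)\ge c\), by comparison with the point where \(\eta=Y_0\) or, if there is none, with the crest. Since \(L\le C\), the first bound follows. Finally, \(|\eta'|\le s/w\).
\end{proof}

\section{Uniform control of the interface}\label{sec:interface}

We show that the interface can neither overturn nor carry a stagnation point, and then prove Theorem \ref{thm:bounds}.

\subsection{The slope}

At a steepest point on the interface, the transmission condition in \eqref{eq:theta} bounds \(\partial_{\mathbf n}\Theta_-\) from above. If the inclination there is at least \(60^\circ\), we obtain an incompatible lower bound from the lower layer alone.

\begin{proposition}\label{prop:slope}
We have \(\max_{\overline D}|T|\le\max\{\sqrt3,\max_S|T|\}\). In particular \(|T|\le C\), and \(w\ge c\) on \(\overline{D_-}\).
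\end{proposition}
\begin{proof}
Let \(m=\max_{\overline D}|T|\). By \eqref{eq:theta} and oddness, \(T=m\) at some point \(X_0\) of \(S\cup I\). Suppose that \(X_0\in I\) and \(m\ge\sqrt3\). In \(D_-\) put
\[
\sigma=m^{-2}\le\tfrac13,\qquad\beta=1-\sigma T^2\in[0,1],\qquad
Z=Yw\beta-(\psi-\ell_+),\qquad\varpi=\frac{\omega_-Y}w\ge0 .
\]

\step{Step 1. A differential inequality.}
Since \(w\) and \(wT\) are harmonic, \(\Delta(wT^2)=2w|\nabla T|^2\). We also have
\begin{equation}\label{eq:gradZ}
Z_x=Y(w\beta)_x+wT,\qquad Z_Y=Y(w\beta)_Y-\sigma wT^2 .
\end{equation}
It follows that
\begin{equation}\label{eq:lapZ}
Y\Delta Z=2Z_Y-w\bigl[2\sigma(Y^2|\nabla T|^2-T^2)+\varpi\bigr].
\end{equation}
Equations \eqref{eq:CR} can be written as \(w_x+Tw_Y=-wT_Y\) and \(w_Y-Tw_x=\omega_-+wT_x\). Substitution in \eqref{eq:gradZ} gives
\begin{align*}
Y\bigl[(1+\sigma T^2)T_Y+2\sigma TT_x\bigr]&=\beta T-(Z_x+TZ_Y)/w,\\
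Y\bigl[(1+\sigma T^2)T_x-2\sigma TT_Y\bigr]&=(1+\sigma)T^2-\beta\varpi+(Z_Y-TZ_x)/w .
\end{align*}
Let \(J=(1+\sigma T^2)^2+4\sigma^2T^2=\beta^2+4\sigma(1+\sigma)T^2\), so that \(J\ge1\). Squaring and adding the two equations, we find
\[
J(Y^2|\nabla T|^2-T^2)=(1+\sigma)(1-3\sigma)T^4-2(1+\sigma)\beta\varpi T^2+\beta^2\varpi^2+O(|\nabla Z|),
\]
where the implied constant depends on the wave. The first and third terms on the right are nonnegative. The second is at least \(-J\varpi/(2\sigma)\). Hence \eqref{eq:lapZ} gives \(\Delta Z\le K|\nabla Z|\) for some finite \(K\).

\step{Step 2. The sign of \(Z\).}
On \(I\) we have \(Z=Yw\beta\ge0\). On \(B\) we have \(T=0\), so \(Z_Y=Yw_Y=\omega_-Y\ge0\), and \(\partial_Y\) is the outward derivative there. The strong minimum principle and Hopf's lemma exclude a negative minimum. Thus \(Z\ge0\) in \(D_-\).

\step{Step 3. The steepest point.}
At \(X_0\) we have \(\beta=0\) and \(Z=0\). Therefore
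\[
0\le Z_Y=-2YwT_Y/T-w .
\]
Since \(\partial_{\mathbf t}\Theta=0\) at \(X_0\), we have \(-T_Y/T=\partial_{\mathbf n}\Theta_-/\sin\Theta\) there. Hence \(\partial_{\mathbf n}\Theta_-\ge\sin\Theta/(2Y)\). Also \(\partial_{\mathbf n}\Theta_+\le0\), because \(\Theta\) is maximal at \(X_0\). Now \eqref{eq:theta} gives \(s_-^2\le2\delta gY\), which contradicts the last line of \eqref{eq:problem}.

This proves the slope estimate, and \(|T|\le C\) follows from Proposition \ref{prop:surface}. On \(I\) we now have \(w_-\ge cs_-\ge c\), by Lemma \ref{lem:basic}(a). Since \(w\) is harmonic and \(w_Y=\omega_-\ge0\) on \(B\), the same bound holds in \(D_-\).
\end{proof}

\subsection{The curvature and the upper speed}

We use the following linear estimate; see \cite[Corollary 2.7]{Dong} and the proof of \cite[Lemma 3.2]{FMW}. Let a horizontal line divide a square into two halves. Let \(\mathbf a\) be uniformly elliptic, and let \(\mathbf a\) and \(\mathbf f\) be \(C^\beta\) on each closed half. A bounded weak solution of \(\dv(\mathbf a\nabla u)=\dv\mathbf f+f_0\) satisfies, on each half of a smaller concentric square,
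\begin{equation}\label{eq:schauder}
\|u\|_{C^{1,\beta}}\le C\bigl(\|u\|_\infty+\|\mathbf f\|_{C^\beta,\mathrm{pw}}+\|f_0\|_\infty\bigr).
\end{equation}
Here \(C\) depends on \(\beta\), the squares, the ellipticity and the piecewise norm of \(\mathbf a\). A \(C^\beta\) jump of the conormal derivative can be included in \(\mathbf f\). Even and odd reflection give the corresponding estimates in one half, with \(C^\beta\) conormal data or \(C^{1,\beta}\) Dirichlet data.

The next result is an instance of the principle that Lipschitz two-phase free boundaries are regular \cite{Caf,DFS}. We give a direct proof of the uniform bound that we need. It ends with a planar logarithmic cutoff, as in \cite{BCN}.

\begin{proposition}\label{prop:curv}
We have \(|\zeta''|\le C\), and \(w_+\ge c\) on \(I\).
\end{proposition}
\begin{proof}
Suppose that \(\Lambda=\max|\zeta''|\) is large. Dilate lengths by \(\Lambda\) and put \(u=\Lambda|\psi-\ell_+|\). The values of \(s\), \(w\) and \(\Theta\) are unchanged, and the dilated interface satisfies \(|\zeta'|\le C\), \(|\zeta''|\le1\). For \(x_0\in\mathbb R\) let
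\[
\Pi_R^\pm=\{|x-x_0|<R,\ 0<\pm(\zeta(x)-Y)<R\},\qquad R\le8 .
\]
These sets lie in the respective layers by Proposition \ref{prop:Q}. We apply \eqref{eq:schauder} with \(\beta=1/2\) after flattening the interface.

\step{Step 1. The coefficients.}
In the lower layer \(\Delta u=\omega_-/\Lambda\) and \(c\le|\nabla u|\le C\). The Dirichlet estimate shows that \(a_-=s_-^2\) and \(1/a_-\) are bounded in \(C^{1/2}(\Pi_4^-)\).

In the upper layer \(u>0\) and \(-\Delta u=f:=\omega_+/\Lambda\ge0\). Let \(\theta=u(x_0,\zeta(x_0)-6)\), so that \(0<\theta\le C\). At points at a fixed distance from \(I\), comparison in a disk gives \(f\le Cu\). By Harnack's inequality, \(u\) is then comparable to \(\theta\) at such points of \(\Pi_7^+\). Since \(u\) increases upward, \(u\le C\theta\) on all of \(\Pi^+_7\). Hence \(\|u\|_{C^{1,1/2}(\Pi_6^+)}\le C\theta\).

The interface has tangent disks of uniform radius. Hopf's barrier for the superharmonic function \(u\) gives \(s_+\ge c\theta\), and so \(w_+\ge c\theta\), on \(I\cap\{|x-x_0|\le5\}\). The H\"older bound extends this to a fixed collar. Harnack's inequality for \(w\) extends it to \(\Pi_4^+\). Thus \(rs_+^2=\theta^2a_+\), where \(a_+\) and \(1/a_+\) are bounded in \(C^{1/2}(\Pi_4^+)\).

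\step{Step 2. An estimate independent of \(\theta\).}
By \eqref{eq:theta}, \(\dv(a_\pm\nabla\Theta)=0\) in \(\Pi_4^\pm\), and
\[
a_-\partial_{\mathbf n}\Theta_-=\theta^2a_+\partial_{\mathbf n}\Theta_++\Lambda^{-1}\delta g\sin\Theta\qquad\text{on }I .
\]
The last term is uniformly Lipschitz along \(I\). Let \(N\) be the supremum over \(x_0\) of \(\|\Theta\|_{C^{1,1/2}(\Pi_1^-)}\). It is finite by (F1). The Dirichlet estimate in the upper layer gives \(\|\Theta\|_{C^{1,1/2}(\Pi_2^+)}\le C(N+1)\). The conormal estimate in the lower layer then gives
\[
\|\Theta\|_{C^{1,1/2}(\Pi_1^-)}\le C_0\theta^2N+C .
\]
If \(C_0\theta^2\le1/2\), the right side is at most \(N/2+C\). Otherwise the transmission problem is uniformly elliptic, and \eqref{eq:schauder} bounds the left side by \(C\). Taking the supremum over \(x_0\), we obtain \(N\le C\).

\step{Step 3. The energy cannot concentrate.}
Choose \(x_0\) with \(|\zeta''(x_0)|=1\), and let \(X_0\) be the corresponding point of \(I\). Then \(|\nabla\Theta_-(X_0)|\ge c\), and Step 2 gives
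\begin{equation}\label{eq:conc}
\int_{\Pi_1^-}s^2|\nabla\Theta|^2\ge c .
\end{equation}
This integral is invariant under dilation. In the original variables, \(\Pi_1^-\) lies within distance \(C/\Lambda\) of \(X_0\). Let \(\chi\) be a logarithmic cutoff equal to one within that distance and to zero beyond distance \(\Lambda^{-1/2}\). Testing \eqref{eq:weak} with \(\Theta\chi^2\) and using \(s\le C\), we get
\[
\int_D\rho s^2\chi^2|\nabla\Theta|^2\le C\int_D|\nabla\chi|^2+C\int_I\chi^2\le\frac C{\log\Lambda}+\frac C{\sqrt\Lambda}.
\]
With \eqref{eq:conc} this proves \(\Lambda\le C\).

\step{Step 4. The upper speed.}
Let \(\Psi\) be the periodic harmonic function in \(\{0<Y<\zeta(x)\}\) which equals one on \(Y=0\) and zero on \(I\). The maximum principle gives \(\Psi\ge1-Y/Y_0\), and \(\ell_+-\psi\ge\ell_+\Psi\) in \(D_+\). Since \(Y_0\le\zeta\le C\) and \(|\zeta'|+|\zeta''|\le C\), Harnack's inequality and Hopf's barrier give \(|\nabla\Psi|\ge c\) on \(I\). Therefore \(w_+\ge cs_+\ge c\) there.
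\end{proof}

\subsection{The two-sided speed estimate}

\begin{proof}[Proof of Theorem \ref{thm:bounds}]
It remains to bound \(w\) from below in \(D_+\) and to estimate the higher derivatives. The function
\[
\Phi=\operatorname{Re}\,(1-e^{-Y-ix})^{1/2}
\]
is periodic and harmonic in \(Y>0\). The quantity under the root has positive real part, and its modulus lies between \(1-e^{-Y}\) and \(|Y+ix|\). By Lemma \ref{lem:cone} and Proposition \ref{prop:Q}, \(\Phi\) is comparable to \(\sqrt Y\) on \(\overline D\). Propositions \ref{prop:surface} and \ref{prop:curv} give \(w\ge c\Phi\) on \(\partial D_+\), and hence in \(D_+\).

Take a point of \(\overline D\) at depth \(L\). The disk of radius \(cL\) about it meets at most one of \(S,I,B\), and \(Y\) is comparable to \(L\) on it. Divide lengths by \(L\) and \(\psi\) by \(L^{3/2}\). The rescaled flow has bounded vorticity and satisfies \(c\le w\le s\le C\) on a disk of fixed radius. If the disk misses \(S\cup I\), the estimates for Poisson's equation bound all derivatives of \(\psi\).

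Otherwise \eqref{eq:weak} is a uniformly elliptic equation with a bounded source on a Lipschitz graph. We flatten the graph, write the source as the divergence of a bounded field, and reflect evenly in the case of \(S\). The De Giorgi--Nash estimate \cite[Theorem 8.24]{GT} bounds \(\Theta\) in some \(C^\beta\), so the graph is bounded in \(C^{1,\beta}\). On successively smaller disks, \eqref{eq:schauder} bounds \(\psi\) and then \(\Theta\) in \(C^{1,\beta}\) on each side. The graph is now bounded in \(C^{2,\beta}\). Each repetition, using the tangentially differentiated equations, gains one derivative. Scaling back gives \eqref{eq:twosided} and \eqref{eq:graphs}.
\end{proof}

\section{The limiting wave}\label{sec:limit}

The uniform estimates give a limit which is smooth away from the crest. Lemma \ref{lem:cone} prevents this limit from being laminar or flat at the crest. The angle is then determined by the monotonicity formula of V\u{a}rv\u{a}ruc\u{a} and Weiss \cite{VW}, whose short derivation we include.

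\begin{proof}[Proof of Theorem \ref{thm:extreme}(a)]
By \eqref{eq:twosided}, \(M_n\to\infty\) implies \(\eta_n(0)\to0\).

\step{Step 1. Convergence.}
Theorem \ref{thm:bounds} gives \(\psi\le CY^{3/2}\), so \(Y\ge c\max\{|q|,|p|^{2/3}\}\) for \(|q|\le\pi\). Thus \(|\partial_qh_n|\le C\) and \(c\le\partial_ph_n\le C|p|^{-1/3}\), and all derivatives of \(h_n\) are bounded away from \((0,0)\). A subsequence converges in the stated sense. The limit solves \eqref{eq:problem}, satisfies \eqref{eq:twosided} and \eqref{eq:graphs}, and has \(\eta(0)=0\). This gives properties (i) and (ii).

For \(0<x<\pi\) we have \(\Theta\ge0\). Since \(\eta\ge c|x|\), the surface is not flat, so \(\Theta>0\) in that part of \(D_+\). At a zero on \(S\), Hopf's lemma would give \(\partial_{\mathbf n}\Theta<0\). At a zero on \(I\) it would give \(\partial_{\mathbf n}\Theta_+>0\ge\partial_{\mathbf n}\Theta_-\). Both contradict \eqref{eq:theta}. The strong maximum principle in \(D_-\) completes (iii).

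\step{Step 2. Monotonicity.}
Write \(X=(x,Y)\) and \(\varrho=|X|\). For small \(R\), let \(D_R=D\cap\{\varrho<R\}\subset D_+\) and \(C_R=D\cap\{\varrho=R\}\). Put \(\mathcal L=s^2+2gY+2\omega_+\psi\) and
\[
W(R)=R^{-3}\int_{D_R}\mathcal L-\frac32R^{-4}\int_{C_R}\psi^2 .
\]
The field \(\mathcal LX-2(X\cdot\nabla\psi)\nabla\psi\) is continuous at the crest, has divergence \(6gY+4\omega_+\psi\), and is tangent to \(S\). Applying the divergence theorem to this field and to \(\psi\nabla\psi\), we obtain
\[
R\int_{C_R}(\mathcal L-2\psi_\varrho^2)=\int_{D_R}(6gY+4\omega_+\psi),\qquad
\int_{C_R}\psi\psi_\varrho=\int_{D_R}(s^2+\omega_+\psi).
\]
Therefore
\[
W'(R)=2R^{-3}\int_{C_R}\Bigl(\psi_\varrho-\frac{3\psi}{2R}\Bigr)^2+\omega_+R^{-4}\int_{D_R}\psi .
\]
By \eqref{eq:twosided}, \(W\) is bounded. Hence
\begin{equation}\label{eq:homog}
\int_{D_R}\varrho^{-3}\Bigl(\psi_\varrho-\frac{3\psi}{2\varrho}\Bigr)^2\longrightarrow0\qquad\text{as }R\to0 .
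\end{equation}

\step{Step 3. The corner.}
Take any sequence \(L\to0\). By \eqref{eq:twosided} and \eqref{eq:graphs}, along a subsequence \(L^{-1}\eta(L\,\cdot)\) converges in \(C^1_{\rm loc}(\mathbb R\setminus\{0\})\) to an even function \(\eta^0\) with \(c|x|\le\eta^0\le C|x|\). At the same time \(L^{-3/2}\psi(L\,\cdot)\) converges to a function \(\psi^0\). It is harmonic and positive in \(\{Y>\eta^0(x)\}\) and vanishes on the boundary.

The integral in \eqref{eq:homog} is invariant under this scaling, so \(\varrho\psi^0_\varrho=\frac32\psi^0\). A ray from the origin which meets the domain therefore cannot reach its boundary. Thus the domain is a symmetric sector. A positive harmonic function of degree \(3/2\) vanishes on its sides only if the opening is \(2\pi/3\). Hence \(\eta^0=|x|/\sqrt3\), and \(\eta'(L)\to(\eta^0)'(1)=1/\sqrt3\). The sequence was arbitrary, which proves (iv).
\end{proof}

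\section{Global continuation without transversality}\label{sec:global}

We now show that some component is noncompact. Since \(d\) decreases with \(\lambda\), the entry \(\mathsf A_1=\lambda\coth d+\omega_+\sqrt\lambda-g\) increases from \(-g\) to \(+\infty\). At its zero, \(\mathscr D=-r\mathsf K_1^2<0\). As \(\lambda\to\infty\) we have \(d\sqrt\lambda\to\ell_+\) and \(b\sqrt\lambda\to\ell_-\), so \(\lambda^{-3}\mathscr D\to1/(\ell_+\ell_-)\). By analyticity there are finitely many roots \(\lambda_j\), and
\begin{equation}\label{eq:oddcount}
\text{the number of odd roots is odd.}
\end{equation}
Let \(\Sigma\subset\mathbb R\times\mathcal U\) be the union of \(\mathscr P\) and the roots. By (F2), \(\Sigma\) consists of \(\mathscr S^+\) and possibly some isolated points. The following count is an oriented version of a theorem of Rabinowitz \cite{Rab}. We prove it by Smale's method \cite{Sm}.

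\begin{proposition}\label{prop:parity}
A compact component of \(\Sigma\) contains an even number of odd roots. In particular every odd root belongs to \(\mathscr S^+\).
\end{proposition}
\begin{proof}
We divide the equation by the amplitude, so that the roots become boundary points, and count the ends of a nearby regular level set.

\step{Step 1. The divided equation.}
Put \(\mathfrak b(m)=\pi^{-1}\int_{\mathbb T}m(q,0)\cos q\,dq\). For \(\kappa>0\), \(\mathfrak b(m)=1\) and \(H(\kappa)+\varepsilon m\in\mathcal U\), define
\[
\mathcal G(\varepsilon,\kappa,m)=\int_0^1D_h\widehat{\mathcal F}\bigl(\kappa,H(\kappa)+t\varepsilon m\bigr)m\,dt .
\]
Then \(\varepsilon\mathcal G=\widehat{\mathcal F}(\kappa,H(\kappa)+\varepsilon m)\) and \(\mathcal G(0,\kappa,m)=\widehat L_\kappa m\). The derivative \(D_m\mathcal G\) is a rank-one perturbation of \(L_h\), restricted to \(\ker\mathfrak b\). By (F1), \(\mathcal G\) is a smooth Fredholm map of index one, and its restriction to \(\varepsilon=0\) has index zero. Let \(\mathcal Z=\mathcal G^{-1}(0)\cap\{\varepsilon\ge0\}\).

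An oriented wave has \(\varepsilon=\mathfrak b(h)>0\), and corresponds to the point of \(\mathcal Z\) with \(m=(h-H(\kappa))/\varepsilon\). To the root \(\lambda_j\) we assign \(\xi_j=(0,\lambda_j,\varphi_j\cos q)\), with \(\varphi_j\) as in (F3). This correspondence embeds \(\Sigma\) in \(\mathcal Z\). Only continuity at a root needs proof. If oriented waves converge to \(\lambda_j\), then \(k_n=h_n-H(\kappa_n)\) satisfies \(\widehat L_{\lambda_j}k_n=o(\|k_n\|)\). By (F1) and (F3), \(\widehat L_{\lambda_j}\) is bounded below on \(\ker\mathfrak b\). Hence \(k_n-\varepsilon_n\varphi_j\cos q=o(\|k_n\|)\), and \(m_n\to\varphi_j\cos q\).

\step{Step 2. The set \(\Sigma\) is open in \(\mathcal Z\).}
At oriented waves this follows from (F2). Let \((\varepsilon_n,\kappa_n,m_n)\to\xi_j\) in \(\mathcal Z\). If \(\varepsilon_n=0\), the first Fourier mode gives \(\mathscr D(\kappa_n)=0\), so the point is \(\xi_j\) for large \(n\).

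If \(\varepsilon_n>0\), then (F1) bounds \(\partial_qm_n\) in piecewise \(C^{2,\alpha}\). Thus \(e_n=\partial_qm_n+\varphi_j\sin q\to0\) in piecewise \(C^2\). It vanishes for \(q=0,\pi\) and for \(p=p_0\). As in the proof of \cite[Theorem 5.1]{FMW}, two integrations give \(|e_n|\le o(1)(p-p_0)\sin q\) on the half period. By (F3), the wave is oriented for large \(n\).

\step{Step 3. A regular level set.}
Fredholm maps are locally proper, so \(\mathcal Z\) and \(\Sigma\) are locally compact. A compact component \(K\) of \(\Sigma\) is therefore contained in a compact open subset \(K'\) of \(\Sigma\) with no further roots. Cover \(K'\) by finitely many small balls and call their union \(\mathcal O\). We may arrange that \(\mathcal G\) is proper on \(\overline{\mathcal O}\) and that \(\overline{\mathcal O}\cap\mathcal Z=K'\).

By the local form of the Sard--Smale theorem \cite{Sm}, there are arbitrarily small \(y\in\mathcal Y\) which are regular values of \(\mathcal G\) both on \(\mathcal O\) and on \(\mathcal O\cap\{\varepsilon=0\}\). For such \(y\), the set \(\mathcal G^{-1}(y)\cap\mathcal O\cap\{\varepsilon\ge0\}\) is a compact one-dimensional manifold. Its boundary consists of its points with \(\varepsilon=0\), so their number is even. By properness they lie near the points \(\xi_j\in K\).

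\step{Step 4. The count near a root.}
Let \(e\in\mathcal Y\) have interface component \(\cos q\) and no other component. By (F3), \(e\) is not in the range of \(\widehat L_{\lambda_j}\). For \(\kappa\) in a small closed interval about \(\lambda_j\), the system
\[
\widehat L_\kappa m-te=y,\qquad\mathfrak b(m)=1
\]
therefore has a unique solution \((m,t)\), which is smooth in \((\kappa,y)\). For \(y=0\) it is the first harmonic with traces \(1\) and \(\mathsf A_1/\mathsf K_1\), and \(t(\kappa,0)=-\mathscr D/\mathsf K_1\). The boundary points near \(\xi_j\) are the zeros of \(t(\cdot,y)\). They are simple because \(y\) is regular. For small \(y\), their number is odd exactly when \(\mathscr D\) changes sign at \(\lambda_j\). Summing over \(\xi_j\in K\) proves the first assertion. The second follows because an isolated point is a compact component.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:extreme}(b) and (c)]
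If \(M\) is bounded on a component of \(\mathscr S^+\), then \(\eta(0)\) is bounded away from zero there. Theorem \ref{thm:bounds} bounds \(Q\), \(1/h_p\) and the piecewise \(C^3\) norm of \(h\), so the component is compact. Part (b) follows from part (a) and Proposition \ref{prop:parity}.

By \eqref{eq:oddcount}, some component contains an odd number of odd roots, and (b) gives the required sequence. The crest speed is continuous on this connected set. It equals \(\sqrt{\lambda_*}\) at the root and has infimum zero.
\end{proof}

\section{Laminar returns and positive vorticity}

In this section we prove Theorem \ref{thm:sharp}. In each example we confine a whole component to a neighborhood of a degenerate flat solution. The idea of seeking a closed branch near a collision of two roots is taken from \cite{FMW2}, where it is carried out for equal densities, fixed layer areas and flows with a critical layer.

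\subsection{A local reduction}

Fix \(g\) and write \(\mathbf d=(r,\ell_\pm,\gamma_\pm)\). We now allow \(r=0\) and do not require \(w>0\). Let \(f=(f_S,f_I)\) be the even \(C^{2,\alpha}\) heights of the surface and the interface. Solve the two Dirichlet problems in \eqref{eq:problem}, and let \(Q\) be the horizontal mean of \(s^2+2gf_S\) on the surface. The residuals of the last two lines of \eqref{eq:problem} define a map \(\mathcal E(f,\mathbf d)\). Its values are pairs of even \(C^{1,\alpha}\) functions, the first of mean zero. Flattening the layers shows that \(\mathcal E\) is smooth.

For constant heights, \(\mathcal E=(0,E(d,b))\). At a flat solution, separation of variables shows that \(D_f\mathcal E\) acts on the mode \(\cos kx\), \(k\ge1\), by
\[
-2\mathsf M_k,\qquad\mathsf M_k=\begin{pmatrix}\mathsf A_k&-\mathsf K_k\\-r\mathsf K_k&\mathsf N_k\end{pmatrix}.
\]
The corresponding variation of \(\psi\) is \(\phi(z)\cos kx\), where \(\phi''=k^2\phi\). On each boundary of a layer, \(\phi\) equals the displacement times the value of \(w\).

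\begin{lemma}\label{lem:local}
For data \(\mathbf d_*\), let \((d_*,b_*)\) be a flat solution at which
\[
U_S,V>0,\qquad\nabla E\ne0,\qquad\mathsf A_1,\mathsf N_1\ge0,\qquad\mathsf A_1+\mathsf N_1>0,\qquad\mathscr D=0 .
\]
Let \(\tau\) be one of the two mean thicknesses, chosen so that the derivative of \(E\) with respect to the other is nonzero. If \(\mathsf A_1>0\), let \(\varepsilon\) be the first cosine coefficient of \(f_I\) and put \(e_*=(\mathsf K_1/\mathsf A_1,1)\). Otherwise let \(\varepsilon\) be that of \(f_S\) and put \(e_*=(1,0)\).
\begin{enumerate}
\item[(a)] There are smooth maps \(f(\tau,\varepsilon,\mathbf d)\) and \(G(\tau,\varepsilon,\mathbf d)\in\mathbb R\) such that the nearby nonflat solutions are exactly the \(f(\tau,\varepsilon,\mathbf d)\) with \(\varepsilon\ne0\) and \(G=0\). The nearby flat solutions correspond to \(\varepsilon=0\). At the base point \(\partial_\varepsilon f=e_*\cos x\). The function \(G\) is even in \(\varepsilon\), and \(G(\tau,0,\mathbf d)\) is a nonvanishing multiple of \(\mathscr D\).
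\item[(b)] Let \(\mathcal R\) be a small closed rectangle centered at \((\tau_*,0)\). Suppose that every zero of \(G(\cdot,\cdot,\mathbf d_*)\) on \(\partial\mathcal R\) gives a flow with \(\min w<0\). Then, for \(\mathbf d\) near \(\mathbf d_*\) with \(r>0\), a component of \(\mathscr S^+\) which meets \(f(\mathcal R,\mathbf d)\) is contained in it.
\end{enumerate}
\end{lemma}
\begin{proof}
The entries \(\mathsf A_k\) and \(\mathsf N_k\) increase strictly with \(k\), while \(\mathsf K_k^2\) does not increase. Hence \(\det\mathsf M_k>0\) for \(k\ge2\). The matrix \(\mathsf M_1\) has rank one, and its kernel is spanned by \(e_*\). Also, \(\mathsf M_k\) differs from \(k\operatorname{diag}(U_S^2,V^2+rU_I^2)\) by a constant matrix and an exponentially small one. At fixed \(\tau\), the operator \(D_f\mathcal E\) is therefore Fredholm of index zero, with kernel spanned by \(e_*\cos x\).

Lyapunov--Schmidt reduction gives one scalar equation. It is odd in \(\varepsilon\), by translation through \(\pi\), so it has the form \(\varepsilon G=0\). At \(\varepsilon=0\), the function \(G\) is a Schur complement of \(-2\mathsf M_1\) with nonzero pivot. This proves (a).

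By compactness, the hypothesis of (b) persists for nearby data. Points of \(\mathscr S^+\cap f(\mathcal R,\mathbf d)\) are zeros of \(G\), by (a) and (F2). They have \(w>0\), so they lie over the interior of \(\mathcal R\). Thus this set is both open and closed in \(\mathscr S^+\).
\end{proof}

\subsection{A component joining two laminar flows}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(a)]
We start from \(r=0\). We choose the lower layer at a bifurcation point and the upper layer at its least possible head.

\step{Step 1. The lower layer.}
For \(r=0\), the entry \(\mathsf N_1=V^2\coth b-\gamma_-V-g\) depends only on \(b\). On the interval where \(V>0\), it has negative derivative and decreases from \(+\infty\) to \(-g\). Let \(b_*\) be its zero and put \(\mu_*=V(b_*)^2\).

The interface condition now says that \(s_-^2+2gf_I\) is constant, which involves the lower layer only. By the Crandall--Rabinowitz theorem \cite{CR}, the nonflat solutions of this equation near \(b_*\) form a smooth curve parametrized by \(\varepsilon\). The horizontal mean \(\kappa_-\) of \(s_-^2\) on \(I\) is even in \(\varepsilon\). Hence
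\begin{equation}\label{eq:lowerhead}
\kappa_-\le\mu_*+C_-\varepsilon^2,
\end{equation}
where \(C_-\) depends only on \(g,\ell_-,\gamma_-\).

\step{Step 2. The upper layer.}
For small \(d_*>0\), set
\[
U_I=\sqrt{\mu_*-2gd_*},\qquad U_S=\frac{gd_*}{U_I},\qquad
\gamma_+=\frac{U_S-U_I}{d_*}<0,\qquad\ell_+=\frac{d_*(U_S+U_I)}2 .
\]
The function \(\mu(d)=U_I(d)^2+2gd\) is strictly convex, and \(\mu'=2g-2U_SU_I/d\) vanishes at \(d_*\). Thus \(\mu\ge\mu_*\), with equality only at \(d_*\). At the flat solution \((d_*,b_*)\) we have \(\mathsf A_1=U_S^2(\coth d_*-1/d_*)>0\) and \(\mathsf N_1=0\). Lemma \ref{lem:local} applies with \(\tau=d\). Flat solutions satisfy \(V^2=\mu(d)\), so \(G(d,0,\mathbf d_*)\ne0\) for \(d\ne d_*\).

\step{Step 3. There are no nearby waves.}
Suppose that nonflat solutions converge to the base. Eventually they have \(w>0\), and we use the height function in the upper layer. Averaging the interior equation in \eqref{eq:height} gives
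\[
\overline{h_p^{-2}}+\overline{v^2}=\kappa+2\gamma_+p=:a(p)^2 .
\]
By Jensen's inequality, \(\overline{h_p}\ge(a^2-\overline{v^2})^{-1/2}\ge a^{-1}+\frac12a^{-3}\overline{v^2}\). The integral of \(a^{-1}\) over the upper strip is the thickness \(d\) of the flat layer with \(U_S^2=\kappa\), for which \(U_I^2=\kappa+2\omega_+\ell_+\). The mean of the interface condition therefore gives
\begin{equation}\label{eq:upperhead}
\kappa_-=\kappa+2\omega_+\ell_++2g\int_{-\ell_+}^0\overline{h_p}\,dp
\ge\mu_*+g\int_{-\ell_+}^0a^{-3}\,\overline{v^2}\,dp .
\end{equation}
Along the sequence, \(v/\varepsilon\to\phi(t)\sin x\), where \(t\) is the height above the flat interface and
\[
\phi''=\phi,\qquad\phi(0)=U_I,\qquad
\phi(d_*)=\frac{U_S\mathsf K_1}{\mathsf A_1}=\frac{U_I}{\cosh d_*-d_*^{-1}\sinh d_*}.
\]
In the limit \(dp=a\,dt\) and \(a\le U_I\). Also \(\phi(t)\ge\phi(d_*)\sinh t/\sinh d_*\). From \eqref{eq:lowerhead} and \eqref{eq:upperhead} we obtain
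\[
C_-\ge\frac g{2(\cosh d_*-d_*^{-1}\sinh d_*)^2}\int_0^{d_*}\frac{\sinh^2t}{\sinh^2d_*}\,dt .
\]
The right side is asymptotic to \(3g/(2d_*^3)\) as \(d_*\to0\). We fix \(d_*\) so small that the inequality fails. Then \(G(\cdot,\cdot,\mathbf d_*)\) has no zero on the boundary of a small rectangle \(\mathcal R\).

\step{Step 4. Splitting the root.}
A slight decrease of \(\ell_+\) lowers \(\mu\). Then \(\mu-\mu_*\), and hence \(\mathscr D\), has exactly two zeros in the \(\tau\)-interval of \(\mathcal R\), and both are simple. This persists for an open set of nearby \((r,\ell_+,\gamma_+)\) with \(r>0\). The two zeros are then transverse roots, and they belong to \(\mathscr S^+\) by Proposition \ref{prop:parity}. By Lemma \ref{lem:local}(b), the component of either root lies in \(f(\mathcal R,\mathbf d)\), where \(M\) is bounded. It is therefore compact, and Proposition \ref{prop:parity} shows that it contains the other root.
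\end{proof}

\subsection{Stagnation below the surface}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(b)]
With \(g,r,\gamma_\pm\) fixed, we describe flat solutions by their thicknesses and speeds, subject to
\[
U_S=U_I+\gamma_+d,\qquad V=V_B+\gamma_-b,\qquad V^2=U_I^2+2\delta gd .
\]
The fluxes are then \(\ell_+=d(U_S+U_I)/2\) and \(\ell_-=b(V+V_B)/2\). At fixed fluxes, \eqref{eq:speeds} gives \(\partial_dU_S=-U_I/d\) and \(\partial_bV=-V_B/b\).

\step{Step 1. The base flow for \(\gamma_+>0\).}
Take \(U_I=0\). Then \(\mathsf K_1=0\), and \(\mathsf A_1=\gamma_+^2(d^2\coth d-d)-g\) changes sign at a unique \(d_*\). Choose \(b_*\) so small that \(V_B>0\) and \(\mathsf N_1>0\). For small \(U_I>0\) and \(b=b_*\), the function \(\mathscr D\) still has a zero near \(d_*\). There \(\mathsf A_1=r\mathsf K_1^2/\mathsf N_1>0\), so this zero is a root.

Lemma \ref{lem:local} applies at the base with \(\tau=d\). At fixed fluxes, \(\partial_\tau\mathscr D=-\mathsf N_1U_S^2\csch^2d_*\ne0\). For the base data, the zeros of \(G\) therefore form a curve \(\tau=\tau_*+O(\varepsilon^2)\). Along it,
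\[
w_+|_I=-\varepsilon U_S\csch d_*\cos x+O(\varepsilon^2).
\]

\step{Step 2. The base flow for \(\gamma_->0\).}
Take \(V_B=0\), and let \(d\to0\) with \(b\) in a compact subset of \((0,\infty)\). Each of \(\mathsf A_1+g\), \(\mathsf K_1\) and \(U_I^2\coth d+\gamma_+U_I\) equals \(U_SU_I/d+O(d)\). Hence
\[
\mathscr D/\mathsf A_1=\gamma_-^2(b^2\coth b-b)-g+O(d).
\]
For a small \(d_*\), this analytic function of \(b\) changes sign at some \(b_*\). There \(\mathsf A_1>0\), \(\mathsf N_1>0\) and \(\partial_dE=2U_SU_I/d_*-2\delta g>0\). The zero persists for small \(V_B>0\) and is then a root.

Lemma \ref{lem:local} applies at the base with \(\tau=b\). At fixed fluxes, \(V\) and hence \(d\) are stationary there, so \(\partial_\tau\mathscr D=-\mathsf A_1V^2\csch^2b_*\ne0\). The zeros of \(G\) again form a curve \(\tau=\tau_*+O(\varepsilon^2)\). Along it,
\[
w|_B=-\varepsilon V\csch b_*\cos x+O(\varepsilon^2).
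\]

\step{Step 3. Conclusion.}
In both cases \(\min w<0\) on the curve for small \(\varepsilon\ne0\). The hypothesis of Lemma \ref{lem:local}(b) thus holds for a small rectangle \(\mathcal R\). Take the fluxes of one of the nearby roots found above. This root is transverse, and it is the only zero of \(\mathscr D\) in the \(\tau\)-interval of \(\mathcal R\). By \cite[Theorem 1.9]{FMW} it belongs to \(\mathscr S^+\). Its component lies in \(f(\mathcal R,\mathbf d)\) and so contains no other laminar flow. The same theorem shows that \(M\) is unbounded on this component. Throughout \(f(\mathcal R,\mathbf d)\), the surface speed is close to \(U_S>0\).
\end{proof}

\end{document}
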